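\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\msg}{\mathsf{msg}}

\title{Regular Expression Matching Below the Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of deciding whether a string of length $n$ matches a regular expression with $m$ positions. The \emph{density} $\Delta\le nm+1$ of an instance counts the active states over the whole simulation of the position automaton. Let $\rho=2+nm/\Delta$. Bille and G{\o}rtz solved the problem in $O(\Delta\log\log\rho+n+m)$ time [SODA 2024]. Recently they also solved it in $O(nm\log\log\tau/\log^2\tau+n+m\tau)$ time with $O(m\tau)$ space [arXiv 2026].

We improve both bounds. For every $\tau\ge2$ we give a deterministic algorithm with $O(m\tau)$ space and running time
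\[
O\left(\Delta\log\left(1+\frac{\log^2\rho}{\log^2\tau}\right)+n+m\tau\right).
\]
For $\tau=2$ this is the known sparse bound. The $\log\log$ factor is gone once $\tau\ge\rho^{\varepsilon}$, and as $\tau$ grows further the leading term becomes \emph{sublinear} in the density. In the worst case we obtain $O(nm/\log^2n+n+m)$ time for arbitrary alphabets.

For constant alphabets we get $O(\Delta/\log\tau+n+m\tau)$ expected time at every density. We also prove, unconditionally, that deterministic online algorithms with near-linear space cannot avoid the $\log\log$ factor.

The main new technique lets each piece of the automaton write down its state set only at adaptively chosen moments when this set is small.
\end{abstract}

\section{Introduction}
Regular expressions describe sets of strings using single characters and three operators: concatenation, union, and Kleene star. In regular expression matching we receive an expression $R$ with $m$ character occurrences, called \emph{positions}, and a string $Q$ of length $n$. We must decide whether $Q$ is in the language $L(R)$. This is one of the standard operations of text processing.

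Thompson's algorithm~\cite{Tho68} takes $O(nm)$ time. Myers~\cite{Mye92} saved a logarithmic factor by processing many states with one table lookup. Bille and Thorup~\cite{BT09} also processed many characters at once and reached $O(nm\log\log n/\log^{1.5}n+n+m)$ time. For logarithmic word size, the best known bound is the recent
\begin{equation}\label{eq:dense}
O\left(\frac{nm\log\log\tau}{\log^2\tau}+n+m\tau\right)
\end{equation}
of Bille and G{\o}rtz~\cite{BG26}. It uses $O(m\tau)$ space, and its $\log\log\tau$ factor can be dropped for constant alphabets. Polynomial savings would refute the orthogonal vectors hypothesis~\cite{BI16}, and saving a factor $\log^{7+\varepsilon}n$ would give new algorithms for formula satisfiability~\cite{AB18}.

These algorithms pay for all states, whether or not they are active. In earlier work, Bille and G{\o}rtz~\cite{BG24} showed how to pay only for the active states, at a doubly logarithmic price for each. In this paper we make the price constant, and in a wide range of cases much less than constant.

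\subsection{Density and Sparsity}
Let $S_i$ be the set of states of the position automaton~\cite{Glu61} that are active after reading $Q[1..i]$. The \emph{density}~\cite{BG24} and the \emph{sparsity} of the instance are
\[
\Delta=\sum_{i=0}^n|S_i|\qquad\text{and}\qquad\rho=2+\frac{nm}{\Delta}.
\]
The main theorem of~\cite{BG24} is an algorithm with $O(m)$ space and running time
\begin{equation}\label{eq:sparse}
O(\Delta\log\log\rho+n+m).
\end{equation}
(In \eqref{eq:dense} and \eqref{eq:sparse}, iterated logarithms are taken to be at least $1$.) The same paper excludes $O(\Delta^{1-\varepsilon})$ time by a reduction from orthogonal vectors. Its hard instances have a binary alphabet, $m=\Theta(n)$, and $\Delta=\Theta(n^{1+\gamma})$ for a constant $0<\gamma\le1$. This leaves two questions. Is the $\log\log$ factor needed? And can sparsity be combined with the savings from tabulation?

\subsection{Results}
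We use a word RAM with word size $w=\Omega(\log(n+m\tau))$. Logarithms are binary, $n,m\ge2$, and $Q$ is read-only input. The alphabet is $\{1,\dots,\sigma\}$ with $2\le\sigma\le m+1$. Any other alphabet reduces to this case by a dictionary on the characters of $R$. None of our algorithms needs to know $\Delta$.

\begin{theorem}\label{thm:main}
For every $\tau\ge2$, regular expression matching can be solved deterministically in $O(m\tau)$ space and time
\[
O\left(\Delta\log\left(1+\frac{\log^2\rho}{\log^2\tau}\right)+n+m\tau\right).
\]
\end{theorem}

For $\tau=2$ this is \eqref{eq:sparse}. For $\tau\ge\rho$ the leading term is $O(\Delta\log^2\rho/\log^2\tau)$.

\begin{corollary}\label{cor:main}
Regular expression matching can be solved deterministically
\begin{enumerate}
\item[(a)] in $O(nm/\log^2\tau+n+m\tau)$ time and $O(m\tau)$ space, even if the characters are arbitrary words, and hence in $O(nm/\log^2n+n+m)$ time;
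\item[(b)] in $O\left(\Delta\log\left(1+\frac{\log^2\rho}{\log^2(2+\Delta/m)}\right)+n+m\right)$ time, using no more space than time.
\end{enumerate}
\end{corollary}

Part (a) removes the $\log\log$ factor from \eqref{eq:dense}. The time in part (b) never exceeds \eqref{eq:sparse}, and it is $O(\Delta+n)$ whenever $\Delta\ge mn^{\varepsilon}$. Our second theorem takes the alphabet and the word size into account. We call an algorithm \emph{online} if it receives $Q$ one character at a time, cannot read a character again, and reports after each character whether the current prefix is in $L(R)$.

\begin{theorem}\label{thm:alphabet}
For every $\tau\ge2$, regular expression matching can be solved in $O(m\tau)$ space
\begin{enumerate}
\item[(a)] by a deterministic online algorithm in time
$O\left(\Delta\log\left(2+\frac{\log\min(\sigma,\rho)}{\log(w\tau)}\right)+n+m\tau\right)$;
\item[(b)] if $\tau\ge\sigma$, by a Las Vegas algorithm in expected time
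$O\left(\Delta\frac{\log\sigma}{\log\tau}+n+m\tau\right)$.
\end{enumerate}
\end{theorem}

Thus $O(\Delta+n+m)$ time and $O(m)$ space suffice if $\sigma$ or $\rho$ is at most $w^{O(1)}$, and $O(\Delta+n+m^{1+\varepsilon})$ time always suffices. Table~\ref{tab:results} shows some typical cases.

\begin{table}[h]
\centering
\begin{tabular}{llll}
Density & Alphabet & Previous & New\\ \hline
$n^2$ & any & $n^2\log\log n/\log^2n$ \cite{BG26} & $n^2/\log^2n$\\
$n^2/\log^cn$, $c\ge3$ & any & $\Delta\log\log\log n$ \cite{BG24} & $\Delta(\log\log n)^2/\log^2n$\\
$n^{1+\gamma}$, $0<\gamma<1$ & any & $\Delta\log\log n$ \cite{BG24} & $\Delta$\\
$n^{1+\gamma}$, $0<\gamma<1$ & constant & $\Delta\log\log n$ \cite{BG24} & $\Delta/\log n$ (expected)
\end{tabular}
\caption{Asymptotic running times for $m=\Theta(n)$, $w=\Theta(\log n)$, and a space budget of $O(n^{1+\varepsilon})$.}
\label{tab:results}
\end{table}

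With linear space, logarithmic word size, and polynomially large $\sigma$ and $\rho$, our bounds are no better than \eqref{eq:sparse}. For deterministic online algorithms the $\log\log$ factor cannot be removed in general. An expression is \emph{deterministic} if its position automaton is, and then $\Delta\le n+1$.

\begin{theorem}\label{thm:lower}
Let $w=\Theta(\log m)$ and $2\le\tau\le m$. Consider a deterministic online algorithm that uses $O(m\tau)$ space on expressions with at most $m$ positions. There is a deterministic expression with at most $m$ positions such that, for every $n$ divisible by $3$, some string of length $n$ takes time
\[
\Omega\left(n\log\left(2+\frac{\log m}{\log(w\tau)}\right)\right),
\]
not counting preprocessing.
\end{theorem}

So on deterministic expressions the trade-off in Theorem~\ref{thm:alphabet}(a) is optimal among such algorithms. We do not settle whether an offline algorithm can achieve $O(\Delta+n+m)$ time for large alphabets when $\Delta=m^{1+o(1)}$.

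\subsection{Techniques}
We cut the automaton into pieces and build tables for each piece, indexed by $O(b)$ bits, where $b=\Theta(\log\tau)$. Suppose that a $1/\rho$ fraction of the positions in a piece is active. Then a compressed state set holds about $b/\log\rho$ states in every $b$ bits. We show how to compute transitions directly on this representation. This saves one factor $b/\log\rho$.

To save the same factor again we must advance $b/\log\rho$ characters at a time, although a character may need far more than $\log\rho$ bits. We therefore encode the characters according to their frequencies in the piece. If a character has a long codeword, then few positions carry it, and so the state set after it is small. We cut $Q$ into windows of about $b$ code bits and compute just one state set per window. Either the window has many characters, or it contains a moment at which the state set is cheap to write down.

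To get a bound in terms of $\Delta$, the chosen set must also be no larger than twice the average in its window. We find such a set deterministically, by estimating all the sizes in the window without producing the sets. Different pieces choose different windows and different moments. They stay consistent by exchanging a constant number of bits per character.

Theorem~\ref{thm:alphabet} rests on a data structure for graphs with small separators. It lists the targets reachable from a set of sources in constant time per source and output, regardless of the separator size.

\subsection{Related Work}
Tabulating over both states and characters, and reducing the alphabet locally, are due to Bille and Thorup~\cite{BT09}. Tables specialized to the expression are due to Bille and G{\o}rtz~\cite{BG26}, and our two passes over a cluster tree follow their simulation. Both papers use bitmaps and text blocks of fixed length. Blelloch, Vassilevska, and Williams~\cite{BVW08} tabulated over sparse subsets to multiply matrices by sparse vectors. For very long words, the bit-parallel algorithm of Bille~\cite{Bil06} is incomparable to ours.

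Reducing transitions to searches in one tree per character comes from Groz and Maneth~\cite{GM17} and from~\cite{BG24}, which also introduced the batching of these searches. Theorem~\ref{thm:alphabet}(a) combines this approach with known predecessor techniques~\cite{Wil83,PT06,BN15}. It is the more routine part of our work; the main contribution is the bounds below $\Delta$. The shortcut pointers in Section~\ref{sec:reporting} are a standard device in enumeration algorithms~\cite{Bag06,ABJM17}.

Colored predecessor search has been used before to prove lower bounds for rank queries~\cite{BN15} and for dynamic membership in regular languages~\cite{AJP21}. Ko~\cite{Ko26} proved a lower bound on the worst-case time per character in streaming matching, for expressions that admit constant amortized time. Theorem~\ref{thm:lower} bounds the total time.

\subsection{Outline}
Sections~\ref{sec:automata} and~\ref{sec:trees} set up the automaton and its decomposition. Section~\ref{sec:sparse} proves Theorem~\ref{thm:alphabet}. Section~\ref{sec:packed} develops transitions on compressed state sets, and Section~\ref{sec:simulation} uses them to prove Theorem~\ref{thm:main} and Corollary~\ref{cor:main}. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}.

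\section{Regular Expressions and Automata}\label{sec:automata}

\paragraph{Regular Expressions}
Let $T$ be the parse tree of $R$. Each leaf carries a character or the empty string $\epsilon$, and the leaves with characters are the positions. As in~\cite{BG24}, we take $T$ to have $O(m)$ nodes. We identify nodes with their preorder numbers and write $T(v)$ for the subtree rooted at $v$.

\paragraph{The Automaton}
We use the following form $A$ of Thompson's automaton. Each node $v$ has states $\theta_v$ and $\phi_v$. A leaf has a transition $\theta_v\to\phi_v$ with the label of the leaf. All other transitions are labeled $\epsilon$.
\begin{itemize}
\item A union node $v$ has $\theta_v\to\theta_u$ and $\phi_u\to\phi_v$ for both children $u$.
\item A concatenation node $v$ with children $u,u'$ has a third state $\eta_v$ and the transitions $\theta_v\to\theta_u$, $\phi_u\to\eta_v\to\theta_{u'}$, and $\phi_{u'}\to\phi_v$.
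\item A star node $v$ with child $u$ has $\theta_v\to\theta_u$, $\phi_u\to\theta_v$, and $\theta_v\to\phi_v$.
\end{itemize}
Write $\theta$ and $\phi$ for $\theta_v$ and $\phi_v$ at the root. The paths from $\theta$ to $\phi$ spell exactly $L(R)$.

We identify a position $p$ with the state $\phi_p$. The only transition into this state is the character transition from $\theta_p$. For a state set $S$ and a character $\alpha$, let $\delta(S,\alpha)$ be the set of positions $p$ labeled $\alpha$ such that $\theta_p$ is $\epsilon$-reachable from $S$. On $\theta$ and the positions, $\delta$ is the transition function of the position automaton. Thus $S_0=\{\theta\}$ and $S_i=\delta(S_{i-1},Q[i])$. Moreover, $Q[1..i]\in L(R)$ if and only if $\phi$ is $\epsilon$-reachable from $S_i$.

\paragraph{Layered Graphs}
For a string $q$, the graph $A\times q$ has a vertex $(s,j)$ for each state $s$ and each \emph{layer} $0\le j\le|q|$. An $\epsilon$-transition $s\to s'$ gives an edge $(s,j)\to(s',j)$ in every layer. A transition $s\to s'$ labeled $q[j]$ gives the edge $(s,j-1)\to(s',j)$. For $i\ge1$, a position $p$ is in $S_i$ if and only if $(p,i)$ is reachable from $(\theta,0)$ in $A\times Q$.

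\section{Layouts and Clusters}\label{sec:trees}
A \emph{$k$-layout} of a directed graph on a binary tree places each vertex at a node, with at most $k$ vertices per node, so that the ends of every edge are at equal or adjacent nodes. The automaton $A$ has a $3$-layout on $T$, and $A\times q$ has a $3(|q|+1)$-layout on $T$. Layouts have the following \emph{separation property}: a path from a vertex at $u$ to a vertex at $v$ visits every node on the tree path from $u$ to $v$.

Recall that a \emph{tree decomposition} of a graph is a tree of vertex sets, called bags, in which both ends of every edge share a bag and the bags containing any one vertex form a nonempty subtree. We use these known results, all of them deterministic.
\begin{enumerate}
\item[(F1)] For a binary tree with $N$ nodes one can compute in $O(N)$ time a rooted binary tree decomposition with $O(N)$ bags of constant size and depth $O(1+\log N)$~\cite{BH98,CIP}.
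\item[(F2)] Given a directed graph and a linear-size tree decomposition with bags of constant size, reachability between two vertices can be decided in constant time after linear preprocessing~\cite{CIP}. This applies to $\epsilon$-reachability in $A$, with one bag for the states at each node and its parent.
\item[(F3)] Lowest common ancestors can be found in constant time after linear preprocessing~\cite{HT84}.
\item[(F4)] A linear-space dictionary on $N$ words with constant query time can be built in $O(N\log N)$ time~\cite{HMP01}.
\item[(F5)] A fusion tree on $w^{O(1)}$ words can be built in linear time and space, and it answers predecessor queries in constant time~\cite{PT14}.
\end{enumerate}

Let $M$ be a set of \emph{marked} nodes of a binary tree $T$, including the root. Let $K$ be the closure of $M$ under lowest common ancestors. The \emph{skeleton} is the binary tree on $K$ in which the parent of a node is its nearest proper ancestor in $K$. The \emph{clusters} are the single nodes of $K$ and the connected components of $T-K$. Contracting each cluster gives the \emph{cluster tree}. Partitions of this kind go back to Frederickson~\cite{Fre97}.

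\begin{lemma}\label{lem:clusters}
There are $O(|M|)$ clusters, and each has at most three neighbors. Every component of $T-K$ has the form $T(u)$ or $T(u)\setminus T(v)$, where $v$ and the parent of $u$ are in $K$. Hence it consists of at most two preorder intervals without marked nodes. After linear preprocessing of $T$, and given $M$ in sorted order, we can compute the skeleton, the cluster tree, and the sorted list of the intervals of all clusters in $O(|M|)$ time.
\end{lemma}
\begin{proof}
The set $K$ consists of $M$ and the lowest common ancestors of consecutive nodes of $M$, so $|K|<2|M|$. By (F3), one scan of $M$ with the current root path on a stack builds the skeleton.

If two nodes of $K$ had their parents in the same component, their lowest common ancestor would lie in that component, which is impossible. This gives the form of the components and the bound on the neighbors. The top node $u$ of a component is a child of a node in $K$, so there are at most $2|K|$ components. The node $v$, if it exists, is the skeleton child on the same side. A depth-first traversal of the skeleton therefore produces the cluster tree and the intervals in order.
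\end{proof}

\section{Sparse State-Set Transitions}\label{sec:sparse}

\subsection{Reporting Reachable Targets}\label{sec:reporting}

\begin{lemma}\label{lem:report}
Let $G$ be a directed graph with a $k$-layout on a tree with $N$ nodes, where $k+\log N=O(w)$, and let $Z$ be a set of target vertices. After $N2^{O(k)}$ preprocessing time and space, we can list the set $Z_S$ of targets reachable from a given vertex set $S$ in time $O(1+|S|+|Z_S|)$. The constant in the query time does not depend on $k$.
\end{lemma}
\begin{proof}
\emph{Data structure.}
Apply (F1) to the tree and replace each node in a bag by the vertices placed at it. This gives a tree decomposition of $G$ with bags of size $O(k)$. Give each vertex $s$ a \emph{private leaf} with bag $\{s\}$, as follows. Assign $s$ to one bag containing it. Above each bag insert a copy of it, and let the second child of the copy start a path of copies that carry the private leaves of the assigned vertices. The resulting tree $D$ has maximum degree three, $O(kN)$ nodes, and depth $d=O(k+\log N)$.

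For every bag we compute the reachability relation of $G$ restricted to the bag. This takes $k^{O(1)}$ time per bag by the usual two passes. Going up, take the reflexive transitive closure of the edges in the bag and the relations of its children. Going down, add the relation of the parent and close again.

An \emph{arc} $e=(v,v')$ is an edge of $D$ with a direction. Let $B_e$ be the intersection of the bags of $v$ and $v'$. The \emph{successors} of $e$ are the at most two arcs $(v',v'')$ with $v''\ne v$. The arc from $v$ to its parent has \emph{rank} $d-\mathrm{depth}(v)$, and the opposite arc has rank $d+\mathrm{depth}(v)$. So successors have larger rank.

For $X\subseteq B_e$, let $Z(e,X)$ be the set of targets that are reachable from $X$ and have their private leaves on the side of $v'$. If $v'$ is a private leaf, then $Z(e,X)=X\cap Z$. Otherwise, for each successor $e'$, let $X_{e'}$ be the set of vertices in $B_{e'}$ reachable from $X$. Every path from $X$ to a target beyond $e'$ meets $B_{e'}$, so
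\begin{equation}\label{eq:split}
Z(e,X)=\bigcup_{e'\text{ successor of }e}Z(e',X_{e'}).
\end{equation}
Call $(e,X)$ \emph{essential} if $v'$ is a private leaf and $Z(e,X)\ne\emptyset$, or if \eqref{eq:split} has two nonempty terms. From any pair with $Z(e,X)\ne\emptyset$, repeatedly following the only nonempty term leads to an essential pair with the same target set. For every pair we store a \emph{shortcut} to this essential pair, or a null pointer if $Z(e,X)=\emptyset$. We also store the sets $X_{e'}$ as bit masks. Processing the arcs by decreasing rank computes all of this in $N2^{O(k)}$ time.

\emph{Query.}
Every arc has a mask, which is empty between queries. To \emph{post} a pair, follow its shortcut. If this leads to a pair $(e,X)$, add $X$ to the mask of $e$, and put $e$ in a queue unless it is already there.

For each $s\in S$, report $s$ if it is a target, and post $(e,\{s\})$, where $e$ is the arc leaving the private leaf of $s$. Then repeatedly remove an arc $e$ of least rank from the queue, read its mask $X$, and clear the mask. If $e$ ends in a private leaf, report its vertex. Otherwise post $(e',X_{e'})$ for each successor $e'$. Duplicate reports are removed by marking. The queue has one list per rank and an $O(w)$-bit mask of the nonempty lists, so each step takes constant time.

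\emph{Correctness and time.}
We have $Z(e,X\cup X')=Z(e,X)\cup Z(e,X')$. Together with \eqref{eq:split}, this shows that the reported targets and the target sets of the queued arcs always have union $Z_S$. So the output is correct.

Ranks increase along successors, so each arc is removed at most once. A removed arc was reached along successors from the private leaf of a source, and it received an essential pair. If it ends in a private leaf, we charge it to that output. Otherwise its head has the leaf of a source in one direction and leaves of outputs in both other directions. The head is then a node of degree three in the subtree of $D$ spanned by the private leaves of $S\cup Z_S$. There are at most $|S|+|Z_S|$ such nodes, and each is the head of three arcs.
\end{proof}

\subsection{Batched Predecessor Search}
For $1\le s\le m$, define
\[
\lambda(s)=\log\left(2+\frac{\log\min(\sigma,2m/s)}{\log(w\tau)}\right).
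\]

\begin{lemma}\label{lem:pred}
Let $Y_1,\dots,Y_\sigma$ be sorted sets of total size $O(m)$ from a universe of size $U=\Theta(m)$. After $O(m\tau)$ preprocessing time and space, we can answer any $s\le m$ predecessor queries to one set in $O(s\lambda(s))$ time.
\end{lemma}
\begin{proof}
Split each set into groups of $w^3$ consecutive keys and store each group by (F5). The first keys of all groups except the first form the \emph{sample} of the set. It suffices to search the sample.

Let $d$ be the power of two with $w\tau\le d<2w\tau$. Store each sample in a trie of base-$d$ digits. The tries have $O(m/w^2)$ nodes in total. We index them by set and prefix using (F4), in $O(m)$ time. For each node and each digit without a child, we store the common predecessor of all numbers with that extended prefix. This takes $O(m\tau)$ time and space. The longest prefix of a query that is in the trie now determines the answer.

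Consider $s$ queries to $Y_\alpha$. Let $z=\max(s,|Y_\alpha|,\lceil m/\sigma\rceil)$, and let $h\ge0$ be the least integer with $zd^h\ge U$. Cut the universe into at most $z$ buckets of $d^h$ numbers. An array with the sample predecessor of the start of each bucket takes $O(z)$ time to build. If $z=s$ we build it now. Otherwise it does not depend on $s$, and we build it during preprocessing, in $O(m)$ time over all sets.

If the bucket of a query contains no sample key, which one dictionary lookup decides, the array gives the answer. Otherwise a binary search over the last $h$ digits finds the longest prefix in $O(\log(2+h))$ time. Since $U/z=O(\min(\sigma,m/s))$, this is $O(\lambda(s))$.
\end{proof}

\subsection{Transitions on Characters}

\paragraph{Data Structure}
For each character $\alpha$, apply Lemma~\ref{lem:clusters} to $T$, marking the root and the positions labeled $\alpha$. Call the skeleton $K_\alpha$, and let $Y_\alpha$ consist of the first nodes of the intervals. Store the sets $Y_\alpha$ by Lemma~\ref{lem:pred}.

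Let $G_\alpha$ be the graph on the states at the nodes of $K_\alpha$ with an edge $s\to s'$ whenever $s'$ is $\epsilon$-reachable from $s$ and their nodes are equal or adjacent in the skeleton. We build it using (F2). It has a $3$-layout on the skeleton, and we store it by Lemma~\ref{lem:report}. The targets are the states $\theta_p$ of the positions $p$ labeled $\alpha$. The skeletons have total size $O(m)$, so the preprocessing takes $O(m\tau)$ time and space.

\paragraph{Computing a Transition}
To compute $\delta(S,\alpha)$, find the cluster of each $s\in S$ by one batch of queries to $Y_\alpha$. If $s$ is at a node of $K_\alpha$, keep it. Otherwise its cluster is adjacent to at most two nodes of $K_\alpha$, and we replace $s$ by those states at these nodes that are $\epsilon$-reachable from $s$. Query $G_\alpha$ with the resulting $O(|S|)$ states, and return $p$ for each reported target $\theta_p$.

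\paragraph{Correctness}
An $\epsilon$-path from a replaced state to a target must leave the cluster, so it passes through a replacement. Next, cut any $\epsilon$-path between two states of $G_\alpha$ at every state of $G_\alpha$ on it. Each part is a single transition or has its interior in one component of $T-K_\alpha$. By Lemma~\ref{lem:clusters}, its ends are at equal or adjacent skeleton nodes. Hence reachability in $G_\alpha$ is the same as $\epsilon$-reachability, and the output is $\delta(S,\alpha)$.

\paragraph{Complexity}
A transition from a nonempty set $S$ takes $O(|S|\lambda(|S|)+|\delta(S,\alpha)|)$ time. By (F2), testing whether $Q[1..i]\in L(R)$ takes $O(1+|S_i|)$ time. Since $\log(2m/s)\le\log\rho+2m/(s\rho)$ and $\log(2+a+a')\le\log(2+a)+a'$ for $a,a'\ge0$, we have
\[
s\lambda(s)\le s\log\left(2+\frac{\log\min(\sigma,\rho)}{\log(w\tau)}\right)+\frac{2m}{\rho}.
\]
Summing over the $n$ transitions and using $nm/\rho\le\Delta$ proves Theorem~\ref{thm:alphabet}(a).

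\subsection{Transitions on Strings}
Let $\tau\ge\sigma$, and put $y=\lfloor\log\tau/(c\log\sigma)\rfloor$ for a large constant $c$. If $y=0$, then $\log\sigma/\log\tau=\Theta(1)$, and part (b) of Theorem~\ref{thm:alphabet} follows from part (a).

Otherwise, for every nonempty string $q$ of length at most $y$, store $A\times q$ by Lemma~\ref{lem:report}, with the positions in the last layer as targets. This takes $m\sigma^{O(y)}=O(m\tau)$ time and space. For $i<j\le i+y$, the structure for $Q[i+1..j]$ computes $S_j$ from $S_i$ in time $O(j-i+|S_i|+|S_j|)$.

Pick a residue modulo $y$ uniformly at random, and compute only $S_n$ and the sets $S_i$ whose index has this residue. Each $S_i$ with $0<i<n$ is computed with probability $1/y$, and $|S_n|\le m$. The expected time is therefore $O(\Delta/y+n+m\tau)$, which proves Theorem~\ref{thm:alphabet}(b).

\section{Packed State-Set Transitions}\label{sec:packed}
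Fix an integer $b\ge1$, and let $x=\min(m,2^b)$.

\subsection{Data Structure}

\paragraph{Pieces}
Apply Lemma~\ref{lem:clusters} to $T$, marking the root and every $x$th node after it in preorder. We call these clusters \emph{pieces}. There are $O(m/x)$ pieces, each with at most $2x$ nodes. We view a piece $P$ as a binary tree with its own preorder numbers. Let $A_P$ be the part of $A$ induced by the states at the nodes of $P$.

The \emph{ports} of $P$ are the states at its top node and at the node, if any, with a child outside $P$. A piece has at most six ports. The states $\theta$ and $\phi$ are ports, and every transition between different pieces is an $\epsilon$-transition between ports. A \emph{port vertex} of $A_P\times q$ is a vertex $(s,j)$ where $s$ is a port.

\paragraph{Encoding Strings}
Fix a piece $P$. Let $f(\alpha)$ be the number of positions in $P$ labeled $\alpha$. Replace all characters that do not occur in $P$ by one symbol $\bot$, and set $f(\bot)=1$. This replacement does not change any graph $A_P\times q$.

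The values of $f$ sum to at most $4x$. By Kraft's inequality there is a prefix code in which $\alpha$ has length
\begin{equation}\label{eq:code}
\left\lceil\log\frac{4x}{f(\alpha)}\right\rceil,
\end{equation}
which is between $1$ and $b+2$. A string is \emph{short} if its code has at most $6b$ bits. If $q$ is short, then $A_P\times q$ has $O(b)$ vertices at each node and $O(b)$ port vertices.

\paragraph{Encoding Sets}
The gamma code~\cite{Eli75} is a prefix code that uses at most $1+2\log g$ bits for an integer $g\ge1$. The \emph{packed form} of a set $S$ of positions in $P$ lists the gamma codes of the gaps between their preorder numbers, starting from $0$. Define
\[
H(s)=s\log\frac{4x}{s},\qquad H(0)=0,\qquad\|S\|=1+\frac{H(|S|)}{b}.
\]
The gaps sum to at most $2x$. So each codeword has $O(b)$ bits, and by concavity the packed form has at most $2H(|S|)$ bits. It can thus be read in $O(\|S\|)$ time.

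\paragraph{Tables}
A \emph{lookup} evaluates a function whose argument has $O(b)$ bits and whose value can be computed from the argument and $P$ in $2^{O(b)}$ time. We use a constant number of such functions and tabulate them for every piece, storing long values behind pointers. This takes $m2^{O(b)}$ time and space in total, and then a lookup takes constant time. In particular, one lookup can perform a search in $A_P\times q$ for a short string $q$, from any set of sources described by $O(b)$ bits.

\subsection{Computing Transitions}

\begin{lemma}\label{lem:packed}
Suppose we are given the code of a short string $q$, a packed set $S$ of positions in $P$, and a bit mask for a set $I$ of port vertices of $G=A_P\times q$. Let $V$ be the set of vertices reachable in $G$ from the sources $(S\times\{0\})\cup I$. Let $V_j$ be the set of positions $p$ with $(p,j)\in V$. We can compute
\begin{enumerate}
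\item[(a)] the port vertices in $V$, in time $O(\|S\|)$;
\item[(b)] for a given layer $j$, the packed form of $V_j$, in time $O(\|S\|+\|V_j\|)$;
\item[(c)] for a given interval $J$ of $\ell$ layers, numbers $a_j$, $j\in J$, with $|V_j|\le a_j\le|V_j|+\mu$, where $\mu=\frac1\ell\sum_{j\in J}|V_j|$, in time $O(\|S\|+\ell)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first spend $O(\|S\|)$ time to partition $P$ into clusters, each with an $O(b)$-bit \emph{key} that determines the part of $V$ in the cluster.

\emph{Clusters.}
Using lookups, cut the packed form of $S$ at codeword boundaries into \emph{chunks} of $\Theta(b)$ bits, where the last chunk may be shorter. Record the first position of each chunk. Then the positions of a chunk are described by $O(b)$ bits.

Apply Lemma~\ref{lem:clusters} to $P$, marking its top node and the recorded positions. This gives $k=O(\|S\|)$ clusters, and $k\le2x$. Each interval of a cluster is a single node or has no marked node, so the elements of $S$ in it come from one chunk. By merging the list of intervals with the list of chunks, we give each cluster the at most two chunks that it meets. The sources in a cluster are now described by $O(b)$ bits: the ends of its intervals, these chunks, and $I$.

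\emph{Keys.}
Let clusters $C$ and $C'$ be joined by the tree edge $\{v,v'\}$ with $v'\in C'$. Define the message $\msg(C,C')$ as the set of vertices at $v'$ that are reachable in $G$ from the sources on the $C$ side of this edge. The paths may use all of $G$. A message, together with the name of $v'$, has $O(b)$ bits.

By the separation property, a vertex on the $C'$ side is reachable from the sources on the $C$ side if and only if it is reachable from $\msg(C,C')$. Apply this to the other neighbors $C''\ne C'$ of $C$. It follows that $\msg(C,C')$ is the set of vertices at $v'$ reachable from the sources in $C$ and the at most two sets $\msg(C'',C)$. This is one lookup. A bottom-up pass and a top-down pass over the cluster tree therefore compute all messages in $O(k)$ time.

For the same reason, the vertices of $V$ in $C$ are those reachable from the sources in $C$ and the at most three messages sent to $C$. The key of $C$ consists of the code of $q$, the description of $C$ and its sources, and these messages.

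\emph{Part (a).}
One lookup per key gives the port vertices of $V$ in that cluster. Return the union of these masks.

\emph{Part (b).}
Visit the intervals of the clusters in order. For each interval, a lookup tells whether it meets $V_j$. If so, the lookup also gives the first and last element of $V_j$ in the interval and a pointer to the codes of the gaps between them. Append the code of the gap from the previous element, and then copy the stored codes $b$ bits at a time. The time is $O(k+\|V_j\|)$.

\emph{Part (c).}
One lookup per cluster gives the integer $\ell\mu=\sum_C\sum_{j\in J}|V_j\cap C|$, which has $O(b)$ bits. If $\mu=0$, return zeros. Otherwise define
\[
g_C(j)=\left\lceil\frac{k\,|V_j\cap C|}{\mu}\right\rceil
\qquad\text{and}\qquad
a_j=\frac{\mu}{k}\sum_Cg_C(j).
\]
Each of the $k$ roundings adds at most $\mu/k$ to $a_j$, so $|V_j|\le a_j\le|V_j|+\mu$. It remains to add the $k$ vectors $g_C$ quickly. Their entries have total sum at most $2k\ell$.

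Represent a vector by the gamma codes of its entries plus one. A lookup on the key of $C$, the interval $J$, and the numbers $k$ and $\ell\mu$ gives a pointer to the code of $g_C$. In every partial sum of these vectors, each codeword has at most $cb$ bits for some constant $c$.

To add two coded vectors, we repeatedly make a lookup on the next $2cb$ bits of each and the number of remaining entries. The lookup consumes as many pairs of complete codewords as possible and returns the $O(b)$-bit code of their sums. Every lookup but the last consumes at least $cb$ bits from one of the vectors. Hence two vectors of total code length $L$ are added in $O(1+L/b)$ time.

We add the vectors in pairs, in rounds. Round $r=0,1,\dots$ starts with $k_r=\lceil k/2^r\rceil$ vectors. Their $k_r\ell$ entries have average at most $2^{r+1}$, so by concavity their total code length is $O(k_r\ell(r+1))$. Since $\ell=O(b)$, the round takes $O(k_r(r+1))$ time. This sums to $O(k)$ over all rounds. Finally, decoding the result takes $O(\ell)$ time.
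\end{proof}

\section{Speeding Up the Simulation}\label{sec:simulation}
Let $S_i^P$ be the set of positions of $S_i$ in the piece $P$. In particular, $S_0^P=\emptyset$. Let $\Pi_i$ be the set of ports $s$, over all pieces, such that $(s,i)$ is reachable from $(\theta,0)$ in $A\times Q$. We will compute every $\Pi_i$ but only a few of the sets $S_i^P$.

\subsection{Ports and Checkpoints}
A piece can recover its state sets from one earlier state set and the history of its ports. Define
\[
I^P_{h,i}=\{(s,j)\mid h\le j<i\text{ and }s\in\Pi_j\text{ is a port of }P\}.
\]
Let $E_i^P$ be the set of ports of $P$ that are $\epsilon$-reachable from $S_i^P$ inside $A_P$.

\begin{lemma}\label{lem:local}
Let $0\le h<i\le i'\le n$, and number the layers of $G=A_P\times Q[h+1..i']$ from $h$ to $i'$. Let $V$ be the set of vertices reachable in $G$ from $(S_h^P\times\{h\})\cup I^P_{h,i}$. Then $V_j=S_j^P$ for $h<j\le i$, and $E_i^P$ is the set of ports $s$ with $(s,i)\in V$.
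\end{lemma}
\begin{proof}
Every source is reachable from $(\theta,0)$ in $A\times Q$, so $V_j\subseteq S_j^P$.

Conversely, let $p\in S_j^P$, and take a path from $(\theta,0)$ to $(p,j)$. Its longest suffix inside $P$ begins at a port vertex $(s,j')$. The last edge of the path is a character transition inside $P$, so $j'<j$. If $j'\ge h$, then $(s,j')\in I^P_{h,i}$. If $j'<h$, then the suffix enters layer $h$ by a character transition, and hence at a vertex of $S_h^P\times\{h\}$. In both cases the rest of the path lies in $G$, so $p\in V_j$.

Finally, all sources lie before layer $i$. So every path from a source to layer $i$ enters that layer at a position of $V_i=S_i^P$ and continues by $\epsilon$-transitions. This gives the last claim.
\end{proof}

The \emph{port graph} has all ports as its vertices. Its edges are the transitions between different pieces, and the pairs of ports of a piece $P$ that are joined by an $\epsilon$-path in $A_P$. It has size $O(m/x)$ and can be built in $O(m)$ time. Cutting an $\epsilon$-path wherever it changes piece shows that $\Pi_0$ is the set reachable from $\theta$ in the port graph. Likewise, for $i\ge1$, $\Pi_i$ is the set reachable from $\bigcup_PE_i^P$.

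Each piece partitions $\{1,\dots,n\}$ from left to right into its own \emph{windows}. A window ends as soon as the codewords of its characters, in the code of the piece, have total length at least $b$. The last window may end earlier. So a window has at most $b$ characters and at most $2b+1\le3b$ code bits.

Each piece also has a \emph{checkpoint} $h$, which is $0$ during the first window and afterwards lies in the previous window. If the current window ends at $i'$, then $Q[h+1..i']$ lies within two windows and is therefore short. Before step $i$, the piece stores the packed set $S_h^P$ and the $O(b)$-bit mask of $I^P_{h,i}$.

\subsection{The Algorithm}
Compute $\Pi_0$ and set all checkpoints to $0$. Then do the following for $i=1,\dots,n$.
\begin{enumerate}
\item \emph{Open windows.} For each piece $P$ with a window $[i,i']$ starting at $i$, form the code of $q=Q[h+1..i']$. By Lemma~\ref{lem:packed}(a) with $I=\emptyset$, compute and store the port vertices reachable from $S_h^P\times\{h\}$.
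\item \emph{Collect ports.} For each piece $P$, find the port vertices reachable from $I^P_{h,i}$ in $A_P\times q$ by one lookup. Take the union with the stored set. By Lemma~\ref{lem:local}, layer $i$ of the result is $E_i^P$.
\item \emph{Connect the pieces.} Compute $\Pi_i$ by a search in the port graph, and extend the mask of each piece.
\item \emph{Move checkpoints.} If $i<n$, do the following for each piece $P$ with a window $W$ ending at $i$. Apply Lemma~\ref{lem:packed}(c) to $q$, $S_h^P$, and $I^P_{h,i}$ with $J=W$. Choose $h'\in W$ that minimizes
\[
\min\{a_{h'},\,f(Q[h'])\}.
\]
Compute the packed set $V_{h'}$ by Lemma~\ref{lem:packed}(b). By Lemma~\ref{lem:local}, this is $S_{h'}^P$. Make $h'$ the checkpoint, and discard the prefixes of $q$ and of the mask that are no longer needed.
\end{enumerate}
Accept if and only if $\phi\in\Pi_n$. By induction on $i$, all the sets $\Pi_i$ and all stored sets are correct, and hence so is the answer.

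\subsection{Analysis of the Algorithm}
Each piece keeps a cyclic buffer with the codewords and $f$-values of the characters within distance $b$ of the current index. For each character $\alpha$ we precompute a list of the pieces containing $\alpha$, with its codeword and $f$-value in each. When a new character enters the buffers, we write $\bot$ in all of them and then correct the pieces on its list. This takes $O(m/x)$ time per character, as do steps 2 and 3.

Steps 1 and 4 take $O(|W|+\|S_h^P\|+\|S_{h'}^P\|)$ time for a window $W$ of a piece $P$. Each checkpoint is involved in two windows. So after preprocessing the total time is
\begin{equation}\label{eq:total}
O\left(\frac{nm}{x}+\sum_P\ \sum_{h\text{ checkpoint of }P}\frac{H(|S_h^P|)}{b}\right).
\end{equation}
The next lemma uses both terms of the minimum in step 4.

\begin{lemma}\label{lem:checkpoint}
If step 4 chooses $h'$ in a window $W$ of a piece $P$, then
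\[
\frac{H(|S_{h'}^P|)}{b}\le\frac{8}{b^2}\sum_{j\in W}\left(|S_j^P|\log^2\rho+\frac{8x}{\rho}\right).
\]
\end{lemma}
\begin{proof}
Let $s=|S_{h'}^P|$, $\ell=|W|$, and $\mu=\frac1\ell\sum_{j\in W}|S_j^P|$. We may assume $s\ge1$. We have $s\le a_{h'}$. We also have $s\le f(Q[h'])$, because every position in $S_{h'}^P$ is labeled $Q[h']$. By the choice of $h'$, it follows that
\[
s\le a_j\quad\text{and}\quad s\le f(Q[j])\qquad\text{for every }j\in W.
\]
Some $j\in W$ has $|S_j^P|\le\mu$, so the first inequality gives $s\le2\mu$.

By the second inequality and \eqref{eq:code}, every codeword in the window has length at most $\lceil\log(4x/s)\rceil\le2\log(4x/s)$, where we use $s\le2x$. The window is not the last one, so its code has at least $b$ bits. Hence $b\le2\ell\log(4x/s)$, and
\[
\frac{H(s)}{b}\le\frac{2\ell}{b^2}\,s\log^2\frac{4x}{s}.
\]
Put $z=4x/(s\rho)$. Then $0<\log(4x/s)=\log\rho+\log z\le\log\rho+2\sqrt z$, and so
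\[
s\log^2\frac{4x}{s}\le2s\log^2\rho+8sz\le4\mu\log^2\rho+\frac{32x}{\rho}.
\]
The last two displays give the claim.
\end{proof}

We sum Lemma~\ref{lem:checkpoint} over all windows of the $O(m/x)$ pieces. The sizes $|S_j^P|$ add up to at most $\Delta$. The terms $x/\rho$ add up to $O(nm/\rho)=O(\Delta)$. Since $\log\rho\ge1$ and $nm/x\le nm/2^b+n$, the bound \eqref{eq:total} yields the following lemma.

\begin{lemma}\label{lem:simulation}
For every integer $b\ge1$ with $b=O(w)$, regular expression matching can be solved deterministically in $m2^{O(b)}$ space and time
\[
O\left(\frac{\Delta\log^2\rho}{b^2}+\frac{nm}{2^b}+n\right)+m2^{O(b)}.
\]
\end{lemma}

\subsection{Combining the Algorithms}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $b=\lfloor(\log\tau)/c\rfloor$, where the constant $c\ge1$ is large enough that the term $m2^{O(b)}$ in Lemma~\ref{lem:simulation} is $O(m\tau)$. Run the algorithms of Theorem~\ref{thm:alphabet}(a) and Lemma~\ref{lem:simulation} in alternating steps until one of them stops. If $b=0$, run only the first. Let $z=\log\rho/\log\tau$.

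If $z\ge1/(4c)$, then $\log(2+z)=O(\log(1+z^2))$, so the first algorithm stops within the claimed time.

If $z<1/(4c)$, then $\log\tau>4c\log\rho\ge4c$, and so $b\ge(\log\tau)/(2c)>2\log\rho$. Therefore
\[
\frac{nm}{2^b}\le\frac{\Delta\rho}{2^b}\le\frac{\Delta}{2^{b/2}}=O\left(\frac{\Delta}{b^2}\right).
\]
The second algorithm thus takes $O(\Delta z^2+n+m\tau)$ time, and $z^2\le\log(1+z^2)$ because $z\le1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $g(\tau)$ be the leading term in Theorem~\ref{thm:main}.

(a) We have $\Delta\log^2\rho=O(\Delta\rho)=O(nm)$, so $g(\tau)=O(nm/\log^2\tau)$. Taking $\tau=2+\sqrt n$ gives the second bound. If the characters are arbitrary words, we first rename them using (F4). If $\tau\ge\log m$ or $n\ge\log^2m$, the time bound allows $O(m\log m)$ time for a dictionary on the characters of $R$. Otherwise we build the dictionary on the fewer than $\log^2m$ characters of $Q$. In both cases all remaining characters get one common name.

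(b) Let $D=2+\Delta/m$ and $t=g(D)+n+m$. Since $g(D)\ge\Delta/\log^2D$, we have $t=\Omega(m\sqrt D)$. For $j=1,2,\dots$, run Theorem~\ref{thm:main} with $\tau=2^j$, and abort it after $4^jm$ steps. Consider the first $j$ with $4^jm\ge Ct$, for a large constant $C$. Then $\tau\ge D^{1/4}$, so $g(\tau)\le16g(D)$. Also $m\tau\le4^jm/\sqrt C$. Hence this run finishes, and the total time is $O(t)$.
\end{proof}

\section{Unconditional Lower Bound}\label{sec:lower}
We prove Theorem~\ref{thm:lower} by a reduction from \emph{colored predecessor search}. In this problem we store $N$ integers, each red or blue, and a query asks for the color of the predecessor of a given integer. We let the answer be blue if there is no predecessor.

P\u{a}tra\c{s}cu and Thorup~\cite[Section 1.3]{PT06} proved the following for the universe $\{0,\dots,N^2-1\}$ and cells of $w\ge2\log N$ bits, where $w=O(\log N)$. Any structure with $N\le s\le2^w$ cells and a deterministic query algorithm needs
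\begin{equation}\label{eq:pt}
\Omega\left(\log\left(2+\frac{\log N}{\log(sw/N)}\right)\right)
\end{equation}
cell probes for some query on some input. We may assume that $m$ is large. We may also enlarge $w$ by a constant factor, since larger cells only help the algorithm.

\paragraph{The Expression}
Let $N$ be the largest power of two with $10N\log N\le m$, and take a colored set of $N$ keys. Write a query as $rN+z$ with \emph{row} $r$ and \emph{column} $z$, both in $\{0,\dots,N-1\}$. The keys and the row boundaries cut the universe into at most $2N$ intervals, each within one row and with one answer.

Build a complete binary tree over the columns. Split each interval into at most $2\log N$ \emph{blocks} $(r,v)$, where $(r,v)$ consists of the queries in row $r$ whose column is below the node $v$. Every query lies in exactly one block, and the answer to it is the color of that block.

The alphabet has a character $a_z$ for each column, a character $c_r$ for each row, and the character $\#$. For a node $v$, let $F_v$ be the union of $\epsilon$, the strings $c_r$ for the blue blocks $(r,v)$, and the strings $c_r\#$ for the red blocks $(r,v)$. Define
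\[
R_v=\begin{cases}a_z\,F_v&\text{if $v$ is the leaf of column $z$,}\\
(R_u\mid R_{u'})\,F_v&\text{if $v$ has children $u$ and $u'$,}\end{cases}
\qquad\text{and}\qquad R=(R_{\mathrm{root}}\mid\#)^*.
\]
There are at most $4N\log N$ blocks, so $R$ has at most $8N\log N+N+1\le m$ positions.

\begin{lemma}\label{lem:reduction}
The expression $R$ is deterministic. Let $Q'$ be any concatenation of triples of the form $a_zc_r\#$. Then $Q'a_zc_r\in L(R)$ if and only if the answer to the query $rN+z$ is blue.
\end{lemma}
\begin{proof}
The initial positions are the $a_z$ and the outer $\#$, and they have distinct labels. The position $c_r$ of a red block can be followed only by its own $\#$. Any other position can be followed only by initial positions and by positions $c_r$ in expressions $F_v$ for nodes $v$ on a single path to the root. The blocks of a row are disjoint, so each $c_r$ occurs at most once along such a path. Hence $R$ is deterministic.

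The query $rN+z$ lies in exactly one block $(r,v)$, and $v$ is on the path from the leaf of $z$ to the root. So $a_zc_r\in L(R_{\mathrm{root}})$ if and only if this block is blue. If it is red, then $a_zc_r\#\in L(R_{\mathrm{root}})$. In both cases the triple is in $L(R)$, and therefore $Q'\in L(R)$.

Every string in $L(R_{\mathrm{root}})$ has exactly one column character, which comes first. So in any factorization of $Q'a_zc_r$ according to the star, the last factor is $a_zc_r$. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
A \emph{configuration} for a colored set is the content of the memory and registers after the algorithm has preprocessed $R$ and read some sequence of triples. It occupies $s=O(m\tau)=O(N\tau\log N)$ cells. Call a configuration \emph{$t$-fast} if the algorithm processes every possible next triple in at most $t$ steps.

Suppose that every colored set has a $t$-fast configuration. We use this configuration as a static data structure for the set. To answer the query $rN+z$, simulate the algorithm on $a_zc_r$, remembering its writes without performing them. By Lemma~\ref{lem:reduction}, this gives the answer with $O(t)$ probes. We have $\log N=\Theta(\log m)$ and $\log(sw/N)=O(\log(w\tau))$, so \eqref{eq:pt} implies
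\[
t>t_0:=\kappa\log\left(2+\frac{\log m}{\log(w\tau)}\right)
\]
for some constant $\kappa>0$.

Hence some colored set has no $t_0$-fast configuration. For its expression $R$, after any sequence of triples there is a next triple that takes more than $t_0$ steps. Choosing such a triple $n/3$ times gives the required string.
\end{proof}

\end{document}
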